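\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\E{\mathbb{E}}
\def\bc{\mathbf{c}}
\def\one{\mathbf{1}}
\def\bo{\boldsymbol{\omega}}
\newcommand{\cut}[1]{\|#1\|_\square}

\begin{document}

\title{{\bf Deterministic dilution versus additive noise in multi-state neural networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hebbian multi-state networks near saturation are studied on an arbitrary fixed wiring diagram, which may be directed and may contain anti-Hebbian couplings. It is proved that, for diverging degree, dilution acts as a rescaling of the Hebb rule plus uniform additive gaussian noise if and only if the wiring is quasirandom. No randomness of the dilution is needed, because the patterns supply the noise. The equivalence covers free energies at all temperatures, with an explicit error bound, and generating functions of parallel and sequential dynamics at positive temperature. Random dilution is a special case, so that the conjecture of Boll\'e, Busquets Blanco and Verbeiren holds for the whole class of networks considered. As an application, the exact free energy of the Hopfield model on sparse quasirandom graphs is obtained.
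\end{abstract}

\section{Introduction}

Attractor neural networks are easiest to analyse when all neurons are connected, but real networks contain only some of the possible synapses. Sompolinsky \cite{Som} found that cutting the synapses of the Hopfield model symmetrically and at random has the same effect as adding gaussian noise to them. Boll\'e, Busquets Blanco and Verbeiren \cite{BBV} extended this to $Q$-Ising neurons, asymmetric dilution and anti-Hebbian couplings, and conjectured that it holds for every network of mean-field type. Their replica and path integral calculations are formal, and they average over dilution variables that are independent from one pair of neurons to the next.

Independence also underlies the rigorous universality theorems for spin-glass free energies \cite{CH} and dynamics \cite{DLZ,AH,Tou}. Iterative algorithms have been treated for certain dependent or deterministic matrices \cite{WZF,GJKP}, but those results describe typical trajectories, not free energies or rare paths. Masked Wishart matrices can be close to gaussian ones in total variation \cite{BBH}, which for dense masks takes far more patterns than a network can store. The free energy of the fully connected Hopfield model has recently been determined \cite{Ali}.

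Less is known when the wiring is prescribed. Canning and Gardner \cite{CG} argued with replicas that the loops of the graph matter. Rigorous work gives sufficient conditions for the stability of the patterns, on random graphs \cite{BG} and on graphs with a spectral gap \cite{KP,LV}. We know of no earlier result that identifies the wirings on which dilution is additive noise.

In this paper we identify them. We attach to each wiring a discrepancy $\delta$, which measures its distance from being quasirandom in the sense of \cite{CGW}. With $K$ the scale of the degrees, replacing dilution by additive noise changes every free energy and generating function, per neuron, by at most
\[
C\big(\delta^{1/3}+\sqrt{\log K/K}\,\big),
\]
and changes one of them by at least $\delta/C-K^{-1/2}$. There is no average over the dilution to perform, so we integrate by parts in the patterns instead. Interpolation with such a random covariance is due, for functions of gaussian variables, to Nourdin, Peccati and Viens \cite{NPV}. The use of Grothendieck's inequality to pass from discrepancy to spectrum follows \cite{Alon}. The main new step shows that two parts of the coupling matrix, built from the same discrete patterns, behave as if they were independent, with one of them gaussian.

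Section 2 defines the networks. Section 3 derives the equivalence and its converse and applies them to the statics. Section 4 deals with the dynamics, and Section 5 lists what remains open.

\section{Multi-state networks with arbitrary dilution}

A $Q$-Ising network has $N$ neurons $\sigma_i$ with values in a finite set $\mathcal S\subset[-1,1]$. Given couplings $W$, an updated neuron takes the value $\sigma$ with probability proportional to
\begin{equation}\label{rule}
\exp\beta(h_i\sigma-b\sigma^2),\qquad h_i=\sum_jW_{ij}\sigma_j .
\end{equation}
The network stores $p=\alpha K$ patterns $\xi^\mu$ with i.i.d.\ centred entries of variance $A$. Here $3\le K\le N$, the connectivity is $c=K/N$, and $\alpha>0$ is fixed. Rounding $p$ to an integer affects nothing below.

To include other neurons, we describe the patterns by i.i.d.\ vectors $z_i^\mu\in\mathbb R^n$ with mean zero, unit covariance matrix and $|z_i^\mu|\le L$. For $Q$-Ising neurons $n=1$ and $z=\xi/\sqrt A$. For Potts, Blume-Emery-Griffiths or Ashkin-Teller neurons, $z$ lists an orthonormal basis of the centred functions of $\xi$. Each Hebb rule is then linear in the $n\times n$ blocks
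\[
S_{ij}=\frac1K\sum_{\mu=1}^p z_i^\mu (z_j^\mu)^\top .
\]

A {\em mask} is a deterministic real $N\times N$ matrix with zero diagonal, entries bounded by $L$, and absolute row and column sums at most $LK$. Its {\em weight} is the sum of its absolute entries. We write $\circ$ for the entrywise product, so that $B\circ S$ has blocks $b_{ij}S_{ij}$, and $\one$ for the matrix with ones off the diagonal and zeros on it. The operator norm is $\|\cdot\|$, and
\[
\cut{Y}=\max_{v,w}w^\top Yv ,
\]
where $v,w$ range over the {\em cube} of vectors with entries in $[-1,1]$.

The dilution is a mask $\bc=(c_{ij})$, for instance with $c_{ij}\in\{0,\pm1\}$. We compare $c_{ij}$, $c_{ij}^2$ and $c_{ij}c_{ji}$ with three constants $\rho_1,\rho_2,\rho_3$, for instance their averages over $i\ne j$. We require $|\rho_k|\le L^2c$ and $|u|\le s$, where
\[
s=\rho_2-\rho_1^2,\qquad u=\rho_3-\rho_1^2 .
\]
The {\em discrepancy} is
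\begin{equation}\label{delta}
\delta=\frac{\cut{\bc-\rho_1\one}+\cut{\bc\circ\bc-\rho_2\one}+\cut{\bc\circ\bc^\top-\rho_3\one}}{NK},
\end{equation}
and a sequence of masks is {\em quasirandom} if $\delta\to0$. Here are three examples.
\begin{itemize}
\item The random dilution of \cite{BBV}, with $K\ge\log N$ as there and $\rho_k$ the expected values. By Chernoff's bound it is a mask with probability tending to one, for $L$ large enough. Bernstein's inequality and a union bound over $4^N$ pairs of sign vectors give $\delta=O(K^{-1/2})$.
\item A $K$-regular graph whose nontrivial eigenvalues have modulus at most $\varepsilon K$, with all $\rho_k=c$. Then $\delta\le3(\varepsilon+1/K)$. Paley graphs and non-bipartite Ramanujan graphs have $\varepsilon=O(K^{-1/2})$.
\item The Paley tournament, with $\rho_1=\rho_2=1/2$ and $\rho_3=0$, so that $u=-s$.
\end{itemize}

{\em Gaussian noise with profile} $(V,U)$ is a block matrix $d$ with $d_{ii}=0$ in which the pairs $(d_{ij}^{kl},d_{ji}^{lk})$, $i<j$, are independent centred gaussian vectors with variances $V_{ij},V_{ji}$ and covariance $U_{ij}=U_{ji}$. Thus
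\begin{equation}\label{cov}
\mathrm{Cov}(w^\top dv,\,w'^\top dv')=\sum_{i\ne j}\big[V_{ij}(w_i\cdot w_i')(v_j\cdot v_j')+U_{ij}(w_i\cdot v_i')(v_j\cdot w_j')\big].
\end{equation}
The two networks to be compared have the same patterns and the couplings
\begin{equation}\label{models}
J^c=\bc\circ S,\qquad J^a=\rho_1\one\circ S+d,\qquad (V,U)=\frac{\alpha}{cN}(s\one,u\one).
\end{equation}
The first term of $J^a$ is $\rho_1/c$ times the fully connected Hebb matrix. For random dilution, $J^a$ has the scaling factor, variance and symmetry found in \cite{BBV}.

It remains to say what is compared. A {\em mean-field functional} is a function
\begin{equation}\label{F}
F(W)=\log\sum_{\omega\in\Omega}e^{H_\omega(W)},\qquad
H_\omega(W)=\sum_{i=1}^Nf_{\omega i}\big((Wv_{\omega1})_i,\dots,(Wv_{\omega T})_i\big).
\end{equation}
Here $\Omega$ is any nonempty finite set, the $v_{\omega t}$ lie in the cube, and $f_{\omega i}:\mathbb R^{nT}\to\mathbb R$ has continuous partial derivatives of orders $1,2,3$ bounded by $L$. These data may depend on the first $r$ patterns, the condensed ones, where $1\le r<p$. This is the meaning we give to ``mean-field type'': the couplings enter smoothly, through boundedly many local fields per neuron. The values $f_{\omega i}(0)$ are unrestricted, so any term that does not contain $W$ may be added to $H_\omega$.

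Throughout, $C$ denotes constants depending only on $\alpha,L,n,T,r$, and $\kappa=\sqrt{\log K/K}$. The symbol $\E$ averages over patterns and gaussian noise. Sums of masks are again called masks, with a larger $L$.

\section{Quasirandom dilution and statics of the network}

The derivation applies to every functional (\ref{F}) and does not assume symmetric masks, so it will serve for the dynamics too. It uses three published facts.
\begin{itemize}
\item[(a)] A convex $\lambda$-Lipschitz function $\psi$ of the patterns obeys $\Pr(|\psi-\E\psi|>t)\le2e^{-t^2/C\lambda^2}$ \cite{Tal95}.
\item[(b)] Consequently \cite{Ada}, a quadratic form $\psi$ in the patterns, with matrix $R$ and Frobenius norm $\|R\|_F$, obeys
$\Pr(|\psi-\E\psi|>t)\le2\exp[-C^{-1}\min(t^2/\|R\|_F^2,\,t/\|R\|)]$.
\item[(c)] For every real matrix $B$ there are probability vectors $\pi,\pi'$ such that
$|x^\top By|\le2\cut B(\sum_i\pi_ix_i^2)^{1/2}(\sum_j\pi_j'y_j^2)^{1/2}$ for all $x,y$ (Grothendieck; see \cite{Pis}).
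\end{itemize}
Until the condensed patterns are restored in Step 5, $F$ does not depend on the patterns, and we use only $p\le\alpha K$.

\paragraph{Step 1: derivatives of $F$.}
We have $DH_\omega[Y]=\sum_tw_{\omega t}^\top Yv_{\omega t}$, where the entries of $w_{\omega t}$ are first derivatives of the $f_{\omega i}$ at $W$. Hence
\begin{equation}\label{lip}
|F(W)-F(W')|\le\max_\omega|H_\omega(W)-H_\omega(W')|\le C\cut{W-W'} .
\end{equation}
Let $\langle\cdot\rangle$ be the Gibbs average at $W$. Then $D^2F$ is $\langle D^2H\rangle$ plus the covariance of $DH$. The site sums in $D^2H$ factorize, since $\sum_ig_iy_iy_i'$ is the mean of $(\sum_i\epsilon_ig_iy_i)(\sum_j\epsilon_jy_j')$ over independent signs $\epsilon_i$. Therefore
\begin{equation}\label{hess}
D^2F(W)[Y,Y']=\int(w^\top Yv)(w'^\top Y'v')\,d\nu_W ,
\end{equation}
where $\nu_W$ is a signed measure on quadruples of cube vectors, of total variation at most $C$. Interpolating between two independent gaussian noises, integrating by parts, and using (\ref{cov}) and (\ref{hess}), we obtain for any fixed $W$
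\begin{equation}\label{gauss}
|\E F(W+d)-\E F(W+d')|\le C\big(\cut{V-V'}+\cut{U-U'}\big).
\end{equation}

We also need a bound that holds near $W$. For three independent Gibbs samples $\bo=(\omega_1,\omega_2,\omega_3)$ put
\[
|Y|_{\bo}=\sum_{j=1}^3\sum_{t=1}^T\big(|w_{\omega_jt}^\top Yv_{\omega_jt}|+|Yv_{\omega_jt}|_2\big).
\]
Suppose $\cut{W'-W}\le C$. By (\ref{lip}) the Gibbs weights at $W'$ and $W$ have bounded ratios. Since $|(W'-W)v|_2\le\cut{W'-W}$ on the cube, each $w_{\omega t}$ changes by at most $C$ in Euclidean norm. The second and third derivatives of $H_\omega$ are bounded by $C$ times products of the sums $\sum_t|Yv_{\omega t}|_2$. The derivatives of $F$ up to order three are averages, over at most three samples, of products of derivatives of $H$. So
\begin{equation}\label{near}
|D^kF(W')[Y_1,\dots,Y_k]|\le C\big\langle|Y_1|_{\bo}\cdots|Y_k|_{\bo}\big\rangle,\qquad k=1,2,3,
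\end{equation}
with the right side evaluated at $W$.

\paragraph{Step 2: the influence of one pattern entry.}
Let $B$ be a mask. For $a=(k,\mu)$ write $z_a=z_k^\mu$, let $\partial_{al}$ be the derivative in its $l$th coordinate, and define
\[
x_a(B,v)=\frac1K\sum_jb_{kj}\,z_j^\mu\cdot v_j .
\]
Since $b_{kk}=0$, the matrix $B\circ S$ is affine in $z_a$. Its derivative $Y=\partial_{al}(B\circ S)$ is supported on block row and block column $k$. For $v,w$ in the cube,
\begin{equation}\label{infl}
w^\top Yv=w_k^l\,x_a(B,v)+v_k^l\,x_a(B^\top,w),\qquad
|Yv|_2\le|x_a(B,v)|+CK^{-1/2},
\end{equation}
and both $|x_a|$ and $\cut Y$ are at most $C$.

Let $|x|_*$ be the sum of the $N$ largest $|x_a|$. It is a norm, and $|x|_*\le\sqrt N|x|_2$. We claim that
\begin{align}
\E\max_v|x(B,v)|_2^4&\le CN^2&&\text{for every mask},\label{l2}\\
\E\max_v|x(B,v)|_*^2&\le CN^2(\varepsilon+\kappa)^2&&\text{if }\|B\|\le\varepsilon K.\label{star}
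\end{align}
For fixed $v$, Hoeffding's inequality gives $(\E|x_a|^q)^{1/q}\le C\sqrt{q/K}$. Thus $\E|x|_2\le C\sqrt N$. H\"older's inequality with $q=\max(2,\log K)$ gives
\[
\E|x|_*\le N^{1-1/q}(Np)^{1/q}C\sqrt{q/K}\le CN\kappa .
\]
The map $z\mapsto x(B,v)$ is linear, with norm at most $C\|B\|/K\le C$. By convexity the maxima are attained among the $2^{nN}$ vertices of the cube. Fact (a) and a union bound now give (\ref{l2}) and (\ref{star}).

\paragraph{Step 3: masks of small weight.}
A union bound over pairs of vertices shows that gaussian noise satisfies
\begin{equation}\label{lightg}
\E\cut d\le C\Big(N\sum_{ij}V_{ij}\Big)^{1/2}.
\end{equation}
The Hebbian counterpart, for a mask $B$ of weight at most $\gamma NK$, is
\begin{equation}\label{light}
\E\cut{B\circ S}\le CN\sqrt\gamma .
\end{equation}
To prove it, note that $B$ is four times the average, over all sets $I$ of sites, of its restriction to $I\times I^c$. So we may assume that $B$ is supported there. In
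\[
w^\top(B\circ S)v=\sum_{k\in I}\sum_\mu(w_k\cdot z_k^\mu)\,x_{k\mu}(B,v)
\]
the $z_k^\mu$ are now independent of all the $x$'s. Conditioning on the latter, Hoeffding's inequality and a union bound give $\E\cut{B\circ S}\le C(N\,\E\max_v|x(B,v)|_2^2)^{1/2}$.

Put $e_k=\sum_j|b_{kj}|$, and let $Z_k$ be the $nN\times p$ matrix with columns $(|b_{kj}|^{1/2}z_j^\mu)_j$. Then $\sum_\mu x_{k\mu}^2\le ne_k\|Z_k\|^2/K^2$ for every $v$. For a unit vector $y$, the function $|Z_ky|_2$ is convex and $C$-Lipschitz in the patterns, with mean at most $\sqrt{ne_k}$. Fact (a), applied on a $\frac12$-net of at most $5^p$ unit vectors, gives $\E\|Z_k\|^2\le C(e_k+p)\le CK$. Summing over $k$ yields $\E\max_v|x|_2^2\le C\gamma N$, which proves (\ref{light}).

\paragraph{Step 4: integration by parts in the patterns.}
Let $M,B$ be masks and put
\begin{equation}\label{eta}
\eta=\frac{\cut B+\cut{B\circ M}+\cut{B\circ M^\top}}{NK}.
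\end{equation}
Assume for now that $\|B\|\le\varepsilon K$. Let $X=B\circ S$, and let $d^B$ be independent gaussian noise with profile $pK^{-2}(B\circ B,B\circ B^\top)$. For $0\le\theta\le\pi/2$ set
\[
W=B'\circ S+d^B\sin\theta,\qquad B'=M+B\cos\theta .
\]
Gaussian integration by parts gives, with $\tilde d$ an independent copy of $d^B$,
\begin{equation}\label{path}
\frac d{d\theta}\E F(W)=-\sin\theta\,\Big(\E DF(W)[X]-\cos\theta\;\E D^2F(W)[\tilde d,\tilde d]\Big).
\end{equation}
We show that the two terms nearly cancel.

Since $X$ is homogeneous of degree two in the patterns, $X=\frac12\sum_{a,l}z_a^l\,\partial_{al}X$. Taylor expansion at $z_a=0$ shows that $\E z_a^lg(z_a)=\E\partial_lg(z_a)+O(\sup|\nabla^2g|)$, the supremum being over the ball of radius $L$. Apply this to $g=DF(W)[\partial_{al}X]$ with all other variables fixed. The matrix $\partial_{al}X$ does not depend on $z_a$, while $W$ is affine in $z_a$ and varies by at most $C$ in $\cut\cdot$. So (\ref{near}) bounds the supremum, whatever the actual value of $z_a$, and
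\begin{equation}\label{stein}
\Big|\E DF[X]-\frac12\sum_{a,l}\E D^2F[\partial_{al}X,\partial_{al}W]\Big|\le C\,\E\Big\langle\sum_ag_ay_a^2\Big\rangle .
\end{equation}
Here $g_a=\sum_l|\partial_{al}X|_{\bo}$ and $y_a=\sum_l|\partial_{al}W|_{\bo}\le C$.

Apart from the $N$ largest, every $g_a$ is at most $|g|_*/N$. Hence
\[
\sum_ag_ay_a^2\le|g|_*\big(C+|y|_2^2/N\big).
\]
By (\ref{infl}), $g_a/C$ is at most $K^{-1/2}$ plus boundedly many terms $|x_a(B,v)|$ and $|x_a(B^\top,v)|$, with cube vectors $v$ that do not depend on $a$. The same holds for $y_a$ with $B'$ in place of $B$. By (\ref{l2}), (\ref{star}) and the Cauchy-Schwarz inequality, the right side of (\ref{stein}) is at most $CN(\varepsilon+\kappa)$.

By (\ref{hess}), the second-order term in (\ref{stein}) equals $\E\int\Gamma\,d\nu_W$, where
\[
\Gamma(v,w,v',w')=\frac12\sum_{a,l}(w^\top\partial_{al}X\,v)(w'^\top\partial_{al}W\,v')=2\sum_\mu(z^\mu)^\top RR'z^\mu .
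\]
Here $R$ and $R'$ are the symmetric parts of the block matrices $(b_{ij}w_iv_j^\top/K)$ and $(b_{ij}'w_i'v_j'^\top/K)$. They satisfy $\|R\|\le C\varepsilon$, $\|R'\|\le C$ and $p\|R'\|_F^2\le CN$. As a quadratic form in all the patterns, $\Gamma$ therefore has operator norm at most $C\varepsilon$ and Frobenius norm at most $C\varepsilon\sqrt N$. It is linear in each of its four arguments, so fact (b) and a union bound over $2^{4nN}$ vertices give
\begin{equation}\label{unif}
\E\max_{v,w,v',w'}|\Gamma-\E\Gamma|\le C\varepsilon N .
\end{equation}
Because this bound is uniform, we may replace $\Gamma$ by its mean even though $\nu_W$ depends on the patterns. The mean is
\[
\E\Gamma=2p\,\mathrm{tr}RR'=\frac p{K^2}\sum_{ij}\big[b_{ij}b_{ij}'(w_i\cdot w_i')(v_j\cdot v_j')+b_{ij}b_{ji}'(w_i\cdot v_i')(v_j\cdot w_j')\big].
\]
The part $M$ of $B'$ contributes at most $C\eta N$. The part $B\cos\theta$ contributes exactly $\cos\theta$ times the covariance (\ref{cov}) of $d^B$, which cancels the second term in (\ref{path}). Integrating over $\theta$,
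\begin{equation}\label{spec}
\big|\E F\big((M+B)\circ S\big)-\E F\big(M\circ S+d^B\big)\big|\le CN(\varepsilon+\eta+\kappa).
\end{equation}

\paragraph{Step 5: removing the extra assumptions.}
First we drop the bound on $\|B\|$. We may suppose $\eta>0$. Put $\gamma=\eta^{2/3}$ and apply fact (c) to $B$. At most $2\gamma N$ sites have $\max(\pi_i,\pi_i')>1/(\gamma N)$. Setting their rows and columns to zero leaves a mask of operator norm at most $2\eta K/\gamma=2\eta^{1/3}K$, and does not increase (\ref{eta}). The removed part has weight at most $C\gamma NK$. By (\ref{lip}), (\ref{lightg}) and (\ref{light}), it changes each expectation by at most $CN\eta^{1/3}$. So (\ref{spec}) holds for all masks, with right side $CN(\eta^{1/3}+\kappa)$.

Next we bound the fluctuations. Let $W=M\circ S+d$ for any mask $M$ and any noise with $\sum V_{ij}\le CN$. The Efron-Stein inequality, (\ref{near}) with $k=1$, (\ref{infl}) and (\ref{l2}) bound the variance of $F(W)$ over the patterns by $C\,\E\langle\sum_{a,l}|\partial_{al}W|_{\bo}^2\rangle\le CN$. The gaussian Poincar\'e inequality and (\ref{cov}) bound its variance over $d$ by $CN$. Both values of $F$ in (\ref{spec}) are thus within $C\sqrt N\le CN\kappa$ of their means in $L^1$.

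Finally let $F$ depend on $r$ condensed patterns, and condition on them. Their contribution $S^0$ to $S$ obeys $\cut{B\circ S^0}\le C\cut B/K\le C\eta N$, so $B\circ S^0$ can be discarded by (\ref{lip}). The fixed matrix $M\circ S^0$ is absorbed into the $f_{\omega i}$. We apply the above to the other $p-r$ patterns. Restoring $p$ in the noise profile costs $CN/K$ by (\ref{gauss}). We have proved the following.

\begin{theorem}\label{general}
For all masks $M,B$ and every mean-field functional $F$,
\[
\E\big|F\big((M+B)\circ S\big)-F\big(M\circ S+d^B\big)\big|\le CN(\eta^{1/3}+\kappa).
\]
If $\|B\|\le\varepsilon K$, then $\eta^{1/3}$ may be replaced by $\varepsilon+\eta$.
\end{theorem}

The background architecture $M$ is arbitrary here, and may for example be layered or spatial. To reach (\ref{models}), take $M=\rho_1\one$ and $B=\bc-\rho_1\one$, so that $\eta\le C\delta$. Then
\begin{align*}
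B\circ B-s\one&=(\bc\circ\bc-\rho_2\one)-2\rho_1B,\\
B\circ B^\top-u\one&=(\bc\circ\bc^\top-\rho_3\one)-\rho_1(B+B^\top).
\end{align*}
By (\ref{gauss}), replacing $d^B$ by the uniform noise in (\ref{models}) costs at most $C\delta N$.

\paragraph{Step 6: the converse.}
Let $\Delta=\sup_FN^{-1}\E|F(J^c)-F(J^a)|$, the supremum being over all mean-field functionals with given $L$, $r$ and $T\ge2$. We bound $\delta$ in terms of $\Delta$. Only the first coordinate of $z$ is used, so take $n=1$.

For the linear functional $F(W)=L^{-2}\sum_{ij}w_iz_i^1W_{ij}z_j^1v_j$, the two expectations differ by $w^\top(\bc-\rho_1\one)v/(L^2K)$. This bounds the first term of (\ref{delta}) by $C\Delta$.

For the other terms, fix a set $I$ of sites, $v\in\{0,1\}^N$ and $\tau\in\{0,1\}$. Let $\omega$ range over the vectors that are $\pm1$ on $I$ and zero elsewhere, and put $H_\omega=\omega^\top Wv+\tau v^\top W\omega$. Then
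\[
F(W)=\sum_{i\in I}\log2\cosh\big((W+\tau W^\top)v\big)_i .
\]
In both networks the $i$th argument is a sum of $p$ independent centred terms with third absolute moments $O(K^{-3/2})$, plus an independent gaussian in the case of $J^a$. Its variance is, respectively,
\[
q_i=\frac\alpha K\sum_j(c_{ij}+\tau c_{ji})^2v_j,\qquad
q_i'=\frac\alpha K\sum_{j\ne i}\big((1+\tau^2)\rho_2+2\tau\rho_3\big)v_j .
\]
By Lindeberg's replacement argument, the $i$th summand has mean $G(q_i)$ or $G(q_i')$ up to $O(K^{-1/2})$, where $G(q)=\E\log2\cosh(\sqrt qZ)$ and $Z$ is standard gaussian. The derivative $G'(q)=\frac12\E\cosh^{-2}(\sqrt qZ)$ is bounded below on bounded sets. Choosing $I=\{i:q_i>q_i'\}$ and then its complement gives $\sum_i|q_i-q_i'|\le CN(\Delta+K^{-1/2})$.

Now $\cut Y\le2\max_{v\in\{0,1\}^N}|Yv|_1$. So $\tau=0$ bounds the second term of (\ref{delta}), after which $\tau=1$ bounds the third. This completes the proof of the main result.

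\begin{theorem}\label{main}
For every mask $\bc$,
\[
\frac\delta C-\frac1{\sqrt K}\;\le\;\sup_F\frac1N\,\E\big|F(J^c)-F(J^a)\big|\;\le\;C\Big(\delta^{1/3}+\sqrt{\frac{\log K}K}\Big).
\]
In particular, as $K\to\infty$ at any rate, dilution is equivalent to the additive noise (\ref{models}) if and only if it is quasirandom.
\end{theorem}

For regular graphs with nontrivial eigenvalues of modulus at most $\varepsilon K$, the second part of Theorem \ref{general} improves the upper bound to $C(\varepsilon+\kappa)$.

For symmetric dilution, the equilibrium weights for sequential and parallel updating have the exponents
\[
\frac\beta2\sigma^\top W\sigma-\beta b|\sigma|_2^2,\qquad
\beta\sigma^\top W\sigma'-\beta b\big(|\sigma|_2^2+|\sigma'|_2^2\big).
\]
Both are of the form (\ref{F}). So the free energies of a quasirandom network and its additive counterpart agree at every temperature, whether or not replica symmetry is broken. By restricting $\Omega$, the same holds at prescribed overlaps with the condensed patterns, which covers metastable retrieval states. Ground-state energies per neuron agree as well, since they are within $O(1/\beta)$ of the free energies.

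\paragraph{The Hopfield model on sparse graphs.}
In one case the answer is explicit. Let $\mathcal S=\{\pm1\}$, with $\pm1$ patterns. Let $\bc$ be the adjacency matrix of an undirected graph, with all $\rho_k=c$, $\delta\to0$, $K\to\infty$ and $K=o(N)$. By (\ref{gauss}), we may take $d$ to be Sherrington-Kirkpatrick (SK) couplings of variance $\alpha/N$.

For a step distribution function $\zeta$ on $[0,1]$, let $\phi$ solve
\[
\partial_t\phi+\tfrac12\alpha\beta^2\big(\phi''+\zeta(t)\phi'^2\big)=0,\qquad\phi(1,h)=\log2\cosh h,
\]
and put $\mathcal P(\zeta,h)=\phi(0,h)-\frac12\alpha\beta^2\int_0^1t\zeta(t)\,dt$. Guerra's interpolation \cite{Gue} bounds the mean log partition function of the SK model in fields $h_i$ by $\sum_i\mathcal P(\zeta,h_i)+O(1)$. For a constant field $h$, its limit per spin is $\inf_\zeta\mathcal P(\zeta,h)$ \cite{Tal06}.

The function $\mathcal P$ is even, convex and $1$-Lipschitz in $h$. It is also concave in $h^2$. Indeed, $\chi=\phi'''$ solves the linear equation
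\[
\partial_t\chi+\tfrac12\alpha\beta^2(\chi''+2\zeta\phi'\chi'+6\zeta\phi''\chi)=0,
\]
vanishes at $h=0$, and is negative for $t=1$, $h>0$. The maximum principle gives $\chi\le0$ for $h\ge0$, so $\phi'(h)/h$ is nonincreasing there.

Let $\mathbf m(\sigma)\in\mathbb R^p$ be the vector of overlaps. The Hebbian part of the exponent is $\beta(N|\mathbf m(\sigma)|^2-p)/2$. Since $p=o(N)$, with probability tending to one we have $N^{-1}\sum_i(\mathbf m\cdot\xi_i)^2\le(1+o(1))|\mathbf m|^2$ for all $\mathbf m$, and hence $|\mathbf m(\sigma)|\le2$. Fix $\gamma>0$ and a $\gamma$-net of that ball with $e^{o(N)}$ points. Then
\[
\tfrac12|\mathbf m(\sigma)|^2\le\max_{\mathbf m\in\mathrm{net}}\big[\mathbf m\cdot\mathbf m(\sigma)-\tfrac12|\mathbf m|^2\big]+\tfrac12\gamma^2 .
\]
Each point of the net gives an SK model in the fields $\beta\mathbf m\cdot\xi_i$. By gaussian concentration, all their log partition functions are simultaneously within $o(N)$ of their means over $d$. By Guerra's bound and concavity in $h^2$, these means are at most $N\inf_\zeta\mathcal P(\zeta,\beta|\mathbf m|)+o(N)$. Letting $\gamma\to0$ gives an upper bound. For the matching lower bound, use $\frac12|\mathbf m(\sigma)|^2\ge m\,m_1(\sigma)-\frac12m^2$ and change $\sigma_i$ into $\xi_i^1\sigma_i$, which makes the field constant.

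\begin{corollary}
On every such sequence of graphs, for all $\alpha,\beta>0$,
\[
\frac1N\log\sum_\sigma e^{\frac\beta2\sigma^\top J^c\sigma}\longrightarrow
\max_{m\ge0}\Big[\inf_\zeta\mathcal P(\zeta,\beta m)-\frac{\beta m^2}2\Big]\qquad\text{in probability}.
\]
\end{corollary}

The limit is that of the SK model with a ferromagnetic interaction \cite{Chen}. For random graphs, this correspondence was predicted by Watkin and Sherrington \cite{WS}.

\section{Quasirandom dilution and dynamics of the network}

In this section $c_{ij}\in\{0,\pm1\}$, with no symmetry assumed, and $\beta<\infty$. We let $K\to\infty$ and $\delta\to0$. We use $Q$-Ising notation, but the only property of (\ref{rule}) needed is that the logarithm of the transition probability has three bounded derivatives in the local fields.

Let $P_W(\omega)$ be the probability of a path $\omega=(\sigma(0),\dots,\sigma(T))$, and consider the generating function
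\begin{equation}\label{gen}
F_\Phi(W)=\log\sum_\omega P_W(\omega)e^{\Phi(\omega)} .
\end{equation}
The input $\sigma(0)$ and the real function $\Phi$ are arbitrary, and may depend on the condensed patterns. For parallel updating, (\ref{gen}) is a mean-field functional with $v_{\omega t}=\sigma(t-1)$, so Theorem \ref{main} applies directly. We derive three further statements.

\paragraph{Sequential updating.}
Let each of the $T$ time steps be a sweep through all neurons in a prescribed order. Divide each sweep into $\ell$ consecutive groups of at most $2N/\ell$ neurons. Updating each group in parallel gives a mean-field functional with $\ell T$ fields. It changes $\log P_W(\omega)$ by at most $C\sum_t\cut{\Pi_t\circ W}$, where $(\Pi_t)_{ij}=1$ if $j$ precedes $i$ within a group of sweep $t$, and is zero otherwise.

The sum of the entries of a matrix $Y$ within groups is at most $\cut Y$, as one sees by giving each group a random sign. So the weight of $\Pi_t\circ\bc$ is at most $2\rho_2N^2/\ell+\delta NK$. The weight of $\rho_1\Pi_t$ is at most $CNK/\ell$, and the variances in $\Pi_t\circ d$ sum to at most $CN/\ell$. By (\ref{lightg}), (\ref{light}) and Theorem \ref{main},
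\[
\frac1N\E|F_\Phi(J^c)-F_\Phi(J^a)|\le C(\ell^{-1}+\delta)^{1/2}+C_\ell(\delta^{1/3}+\kappa).
\]
The right side vanishes if we let $N\to\infty$ and then $\ell\to\infty$.

\paragraph{Order parameters.}
Return to parallel updating. Let $O=N^{-1}\sum_io_i(\sigma_i(0),\dots,\sigma_i(T))$, where $|o_i|\le1$ and $o_i$ may depend on the condensed patterns. Up to normalization, overlaps, activities and correlation functions have this form. Write $\bar O(W)$ for the mean of $O$ under $P_W$.

Fix $W$ with $\|W\|\le C$ and $|\lambda|\le1$, and let $\tilde P$ be proportional to $P_We^{\lambda NO}$. Then $F_{\lambda NO}=\lambda N\tilde E O-D$, where $D$ is the relative entropy of $\tilde P$ with respect to $P_W$. Jensen's inequality gives $D\le2|\lambda|N$.

Marton's inequality \cite{Mar} says that a law on $\mathcal S^N$ with relative entropy $D'$ from a product law can be coupled to it with at most $\sqrt{ND'/2}$ disagreements on average. Use it at each step, together with the chain rule for $D$, to couple the next configuration under $\tilde P$ to one step of (\ref{rule}). Two steps of (\ref{rule}) from $\sigma$ and $\sigma'$ can in turn be coupled with at most $C|W(\sigma-\sigma')|_1\le C\sqrt N|\sigma-\sigma'|_2$ disagreements on average. The mean fraction $e_t$ of disagreements between the two paths therefore satisfies
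\[
e_0=0,\qquad e_{t+1}\le\sqrt{|\lambda|}+C\sqrt{e_t}.
\]
It follows that $|\tilde EO-\bar O(W)|\le C|\lambda|^{2^{-T}}$, and so
\[
F_{\lambda NO}(W)\le\lambda N\bar O(W)+CN|\lambda|^{1+2^{-T}}.
\]
The standard norm bounds for sample covariance and gaussian matrices give $\|J^a\|\le C$ with probability tending to one. By Theorem \ref{main}, the last bound for $W=J^a$ also bounds $F_{\lambda NO}(J^c)$, up to $o(N)$ in probability. The exponential Chebyshev inequality, with small $\lambda$ of either sign, then shows that $O$ concentrates at $\bar O(J^a)$ in the diluted network.

\paragraph{Infinite times.}
Asymmetric networks have no Hamiltonian. A substitute for the free energy is $\log\Lambda(W)$, where $\Lambda(W)$ is the largest eigenvalue of the kernel $P_W(\sigma'|\sigma)e^{\varphi(\sigma')}$ of parallel updating, tilted by a real function $\varphi$. It generates the cumulants of the long-time average of $\varphi$.

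The ratio of any two entries in a column of this kernel is at most $e^{C\cut W}$. The same is then true of its positive right eigenvector. Hence, for $\Phi=\sum_{t=1}^T\varphi(\sigma(t))$,
\[
|F_\Phi(W)-T\log\Lambda(W)|\le C\cut W,
\]
with $C$ independent of $T$. By (\ref{lightg}) and (\ref{light}), $\E\cut W\le CN$ for both networks. We divide by $NT$, apply Theorem \ref{main} at fixed $T$, and then let $T\to\infty$.

The three derivations together give the following result.

\begin{theorem}
Let $c_{ij}\in\{0,\pm1\}$, $K\to\infty$ and $\delta\to0$, with $\beta$ and $T$ fixed and finite.
\begin{itemize}
\item[(i)] For parallel updating and for sequential sweeps, $\sup_\Phi\E|F_\Phi(J^c)-F_\Phi(J^a)|=o(N)$.
\item[(ii)] For parallel updating, every order parameter $O$ of the diluted network satisfies $O-\bar O(J^a)\to0$ in probability.
\item[(iii)] For parallel updating, $\sup_\varphi\E|\log\Lambda(J^c)-\log\Lambda(J^a)|=o(N)$.
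\end{itemize}
\end{theorem}

\paragraph{The first recall step.}
The necessity of quasirandomness is already visible in the ordinary overlap. Consider the Hopfield model on an undirected $K$-regular graph, with all $\rho_k=c$ and no assumption on $\delta$. Let the input equal $\xi^1$ on a set $I$ and $+1$ elsewhere. Let $y_i$ be the fraction of the neighbours of $i$ that lie in $I$. By regularity, the $y_i$ have average $\bar y=|I|/N$.

Lindeberg's argument, as in Step 6, gives the mean overlaps after one parallel step. Up to $O(K^{-1/2})$ they are
\[
m^c=\frac1N\sum_i\Psi(y_i),\qquad m^a=\Psi(\bar y),\qquad\Psi(y)=\E\tanh\beta(y+\sqrt\alpha Z).
\]
The derivative $\Psi'$ is the convolution of two even functions that decrease strictly on $(0,\infty)$, so $\Psi$ is strictly concave on $[0,1]$. Thus $m^c\le m^a$, and by compactness the gap tends to zero exactly when $N^{-1}\sum_i|y_i-\bar y|$ does. The latter holds uniformly in $I$ exactly when $\delta\to0$.

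\begin{corollary}
On regular graphs with $K\to\infty$, additive noise gives the correct limiting first-step overlap, uniformly over these inputs, if and only if the graphs are quasirandom. Otherwise it overestimates the overlap for some inputs, along a subsequence.
\end{corollary}

\section{Concluding remarks}

We have shown that the additive noise of \cite{Som,BBV} comes from an even spread of the wiring, and does not require the wiring to be random. For Hebbian networks described by the functionals (\ref{F}), Theorem \ref{main} proves the conjecture of \cite{BBV}, extends it to deterministic wirings, and determines exactly the wirings for which it holds. Any two quasirandom wirings with the same $K$ and the same three moments $\rho_k$ have the same free energies and generating functions to leading order.

Several questions remain open. We do not know whether the exponent $1/3$ is optimal. The dynamical results require positive temperature. For sequential updating and for infinite times we have compared generating functions, which fix the order parameters only where their limits are differentiable in the source. Finally, the wiring must be chosen independently of the patterns, so pruning according to synaptic strength is not covered.

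\end{document}
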